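\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\newcounter{ictr}
\newenvironment{ilist}{\begin{list}{\textup{(\roman{ictr})}}
  {\usecounter{ictr}\setlength{\leftmargin}{0.6truein}
   \setlength{\labelwidth}{0.3truein}}}{\end{list}}
\newcounter{actr}
\newenvironment{alist}{\begin{list}{\textup{(\alph{actr})}}
  {\usecounter{actr}\setlength{\leftmargin}{0.6truein}
   \setlength{\labelwidth}{0.3truein}}}{\end{list}}

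\begin{document}
\title[Relatively hyperbolic groups in Banach spaces]{Uniform embeddings
of relatively hyperbolic groups in arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finitely generated, non-elementary relatively
hyperbolic group with peripheral subgroups $H_1,\dots,H_n$. We prove
that $\Gamma$ embeds in a given Banach space with a given compression
function if and only if each $H_i$ and the free group of rank two do. In
particular, $\Gamma$ is uniformly embeddable in a given infinite
dimensional Banach space if and only if each $H_i$ is. We also prove
that $\Gamma$ embeds quasi-isometrically in the product of
$H_1\times\dots\times H_n$ and finitely many binary trees, which answers
a question of Nairne.
\end{abstract}

\maketitle

\section{Introduction}

Uniform (or coarse) embeddings of groups in Banach spaces were brought
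into geometric group theory by Gromov \cite{Gromov}. Their importance
for index theory was established by Yu for Hilbert space \cite{Yu}, and
by Kasparov and Yu for uniformly convex spaces \cite{KY}. The quality of
an embedding is measured by its compression \cite{GK}, the rate at which
it separates distant points.

Dadarlat and Guentner proved that a finitely generated relatively
hyperbolic group is uniformly embeddable in Hilbert space exactly when
its peripheral subgroups are \cite{DG}. Following work of Dreesen on
free products \cite{Dreesen}, Hume showed that for $p>1$ the
$\ell^p$-compression exponent of the group is the least of the exponents
of the peripheral subgroups, and gave finer estimates for the
compression function \cite{Hume}. For a uniformly convex space $E$, Ren
embedded the balls of the relative metric in $\ell^p(E)$ \cite{Ren}.
These arguments place different peripheral cosets in different summands
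of an infinite direct sum. A general Banach space has no room for this:
it need not even contain a copy of its own square \cite{Figiel}.

In this note we introduce a `labelling' technique which makes direct
sums unnecessary. We map the group to finitely many trees of infinite
valence, and label their vertices by letters of a finite alphabet.
Reading the labels gives maps to the free group $\F$ of rank two. The
labels can be chosen so that these maps keep the information we need,
and also so that their images in a Banach space can be added without
cancellation. The simplest outcome is the following (see
Theorem~\ref{structure}).

\begin{mainthm}
Let $\Gamma$ be a finitely generated group which is hyperbolic relative
to subgroups $H_1,\dots,H_n$. For some $N$, the group $\Gamma$ embeds
quasi-isometrically in $H_1\times\dots\times H_n\times\F^N$. Moreover,
$\Gamma$ embeds quasi-isometrically in a finite product of binary trees
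if and only if each $H_i$ does.
\end{mainthm}

The last assertion answers a question of Nairne, who proved it for
virtually abelian $H_i$ \cite[Theorem~1.1 and Question~1.3]{Nairne}. For
hyperbolic groups it is due to Buyalo, Dranishnikov and Schroeder
\cite{BDS}, and for trees of arbitrary valence to Mackay and Sisto
\cite{MS}. Unlike these authors, we make no attempt to economize on the
number of trees.

Our trees are inspired by the work of Mackay and Sisto \cite{MS} and of
Hume \cite{Hume2}. Using the construction of Bestvina, Bromberg and
Fujiwara \cite{BBF}, they embed $\Gamma$ in the product of its coned-off
graph and a tree-graded space. We give a direct construction, since we
need to know where in $\Gamma$ each vertex of each tree sits. The labels
are chosen by a version of the Lov\'asz local lemma in which an event
may depend on the entire past.

The main application is a complete answer to the embedding problem for
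relatively hyperbolic groups, in terms of their peripheral subgroups and
the free group (see Theorem~\ref{main}). We call $\Gamma$ \emph{non-elementary} if
it is not virtually cyclic and the $H_i$ are proper subgroups.

\begin{mainthm}
Let $\Gamma$ be a finitely generated group which is hyperbolic relative
to subgroups $H_1,\dots,H_n$, and is non-elementary. Let $E$ be any
Banach space, and $\rho$ any non-decreasing unbounded function. Then
$\Gamma$ embeds in $E$ with compression $\rho$ if and only if $\F$ and
each $H_i$ embed in $E$ with compression $\rho$.
\end{mainthm}

There is no hypothesis on $E$, no regularity assumption on $\rho$, and
no loss in the compression. If $E$ is infinite dimensional it follows
that $\Gamma$ is uniformly embeddable in $E$ if and only if each $H_i$
is, and that the $E$-compression exponent of $\Gamma$ is the least of
those of the $H_i$. These statements contain the results of
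Dadarlat--Guentner and of Hume on embeddability and on exponents. At the
other extreme, $\Gamma$ has a bi-Lipschitz embedding in $E$ if and only
if each $H_i$ has one and $E$ is not superreflexive. For hyperbolic
groups this is a theorem of Ostrovskii \cite{Ost2}.

\section{Preliminaries}

Banach spaces are real. A finitely generated group carries a word metric
$d$, and $|x|=d(e,x)$. Throughout, $\rho:\R_+\to\R_+$ is a
non-decreasing unbounded function.

\begin{definition}\label{compression}
A finitely generated group $\Gamma$ \emph{embeds in a Banach space $E$
with compression $\rho$} if there are a Lipschitz map $f:\Gamma\to E$
and a constant $C\geq1$ such that
\begin{equation}\label{eq:comp}
 \|f(x)-f(y)\|\geq C^{-1}\rho\bigl(C^{-1}d(x,y)\bigr)-C,
 \quad\text{for all $x,y\in\Gamma$.}
\end{equation}
It is \emph{uniformly embeddable} in $E$ if this holds for some $\rho$.
The \emph{compression exponent} $\alpha_E(\Gamma)$ is the supremum of
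the $\alpha\in(0,1)$ for which it holds with $\rho(s)=s^\alpha$, and is
$0$ if there are none.
\end{definition}

A map on $\Gamma$ which moves adjacent points a bounded distance apart
is Lipschitz, so this is the usual notion of uniform embeddability. The
property in the definition passes to quasi-isometrically embedded
groups. After increasing $C$ we may always take $f$ to be $1$-Lipschitz,
with $f(e)=0$.

We shall use the following theorem of Ostrovskii
\cite[Theorem~1.2]{Ost1}: a locally finite metric space whose finite
subsets embed in $E$ with uniformly bounded distortion has a
bi-Lipschitz embedding in $E$. The next proposition is a standard
consequence.

\begin{proposition}\label{absorb}
Let $E$ be infinite dimensional. If $\Gamma$ embeds in $E\oplus\ell^2$
with compression $\rho$, then it embeds in $E$ with compression $\rho$.
When $\rho(s)=s$ the embedding can be taken to be bi-Lipschitz.
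\end{proposition}

\begin{proof}
Adjoining the map $x\mapsto\delta_x\in\ell^2(\Gamma)$, we may assume
that distinct points have images at distance at least $1$. The image of
$\Gamma$ is then locally finite, and it suffices to embed its finite
subsets in $E$ with bounded distortion. Such a subset lies in
$E_0\oplus L$ for finite dimensional subspaces $E_0\subset E$ and
$L\subset\ell^2$. Choose finitely many norm one functionals $\psi_j$ on
$E$ with $\max_j|\psi_j(u)|\geq\|u\|/2$ for $u\in E_0$. For $u\in E_0$
and $z$ in their common kernel we have
$\|u+z\|\geq\max\{\|u\|/2,\|z\|/3\}$. By Dvoretzky's theorem \cite{Dvo}
this kernel contains a $2$-isomorphic copy of $L$. Hence $E_0\oplus L$
embeds in $E$ with distortion bounded by an absolute constant.
\end{proof}

\begin{proposition}\label{free}
Let $E$ be a Banach space.
\begin{alist}
\item If $\F$ is uniformly embeddable in $E$ then $E$ is infinite
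dimensional.
\item If $E$ is infinite dimensional and
\begin{equation}\label{tessera}
 \int_1^\infty\Bigl(\frac{\rho(s)}{s}\Bigr)^2\,\frac{ds}{s}<\infty,
\end{equation}
then $\F$ embeds in $E$ with compression $\rho$.
\item $\F$ has a bi-Lipschitz embedding in $E$ if and only if $E$ is not
superreflexive.
\end{alist}
\end{proposition}

\begin{proof}
A group which is uniformly embeddable in a finite dimensional space has
polynomial growth, which gives (a). Part (b) is due to Tessera for
$E=\ell^2$ \cite{Tessera}, and Proposition~\ref{absorb} gives the
general case. Part (c) is due to Bourgain \cite{Bourgain} and Baudier
\cite{Baudier}.
\end{proof}

Trees are countable, rooted and simplicial, and we identify them with
their vertex sets. The \emph{path} to a vertex $u$ is the sequence of
vertices on the geodesic from the root to $u$, the root excluded. Its
length is denoted by $|u|$. The geodesics from the root to $u$ and to
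$u'$ have a last common vertex, the \emph{branch point}. The parts of
the two paths which follow it are the two \emph{branches}, and their
lengths add up to $d(u,u')$.

\section{Avoiding events which depend on the past}

We recall the local lemma \cite[Chapter~5]{AS}. Suppose that finitely
many events $B_\alpha$ are determined by sets $W_\alpha$ of independent
random variables, and that there are $x_\alpha\in[0,1)$ with
\[
 \mathbb P(B_\alpha)\leq x_\alpha\prod_{\beta\neq\alpha,\
 W_\beta\cap W_\alpha\neq\emptyset}(1-x_\beta).
\]
Then with positive probability none of the events occurs.

We need a version in which an event may also depend on any number of
`earlier' variables. Sequential arguments of this kind go back to
Erd\H{o}s and Selfridge \cite{ES}; see also \cite{Miller,Pegden}. Here
many variables have to be fixed at once, and for this we use the
rounding method of Beck and Fiala \cite{BF} (compare \cite{Karp}).

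\begin{lemma}\label{rounding}
Let $\Delta>0$. For each $u$ in a finite set let $Z_u$ be a finite
family of vectors in $\R^m$, with non-negative entries and $\ell^1$-norm
at most $\Delta$, and let $\bar\zeta_u$ be a convex combination of them.
Then there are $\zeta_u\in Z_u$ such that
$\sum_u\zeta_u\leq\sum_u\bar\zeta_u+2\Delta$ in every coordinate.
\end{lemma}

\begin{proof}
We modify the weights in the convex combinations. Call a vector
\emph{fractional} if its weight lies in $(0,1)$, and suppose there are
$f>0$ such vectors. Call a coordinate \emph{heavy} if the unweighted sum
of the fractional vectors exceeds $2\Delta$ in that coordinate. There
are fewer than $f/2$ heavy coordinates, and at most $f/2$ of the
families contain a fractional vector. So we can move the fractional
weights along a line, keeping fixed the total weight of each family and
the heavy coordinates of the weighted sum, until one of them becomes $0$
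or $1$. Repeat until no fractional vector is left. A coordinate of the
weighted sum is constant while it is heavy, and afterwards increases by
at most $2\Delta$ in total.
\end{proof}

Let $\V$ be a countable set with a \emph{level} function
$\lambda:\V\to\Z$. A \emph{labelling} is a map from $\V$ to an alphabet
of $b$ letters.

\begin{theorem}\label{avoid}
For every integer $M\geq1$ there is $b_0$ with the following property.
Let $b\geq b_0$ and let $(A_\alpha)$ be a family of sets of labellings.
Suppose that for each $\alpha$ there are integers $r_\alpha\geq1$ and
$l_\alpha$, and sets $D_\alpha\subset W_\alpha\subset\V$, such that
\begin{ilist}
\item $A_\alpha$ depends on the labels of finitely many elements, each
of which belongs to $W_\alpha$ or has level less than $l_\alpha$;
\item the levels in $W_\alpha$ lie in $[l_\alpha,l_\alpha+Mr_\alpha)$,
and $W_\alpha$ has at most $M$ elements of each level;
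\item $|D_\alpha|\geq r_\alpha/M$, and two members of $A_\alpha$ which
agree outside $D_\alpha$ are equal;
\item for all $v$ and $r$, at most $M^r$ indices $\alpha$ satisfy
$v\in W_\alpha$ and $r_\alpha=r$.
\end{ilist}
Then some labelling belongs to none of the $A_\alpha$.
\end{theorem}

\begin{proof}
By compactness we may assume that the family, and then $\V$, is finite.
By (iv), for every $v$,
\begin{equation}\label{third}
 \sum_{\alpha:\,v\in W_\alpha}(4M)^{-r_\alpha}\leq\frac13 .
\end{equation}

\emph{Step 1: refining the levels.} Let $N\geq M$ be an integer. Choose
$\kappa(v)\in\{0,\dots,N-1\}$ uniformly and independently, and call
$\nu(v)=N\lambda(v)+\kappa(v)$ the \emph{time} of $v$. An element of
$W_\alpha$ is \emph{crowded} in $W_\alpha$ if another element of
$W_\alpha$ has the same time. Let $B_\alpha$ be the event that more than
$r_\alpha/(2M)$ elements are crowded in $W_\alpha$. Fix an ordering of
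$\V$. If $B_\alpha$ occurs, more than $r_\alpha/(4M)$ elements of
$W_\alpha$ have the same time as a preceding element of $W_\alpha$. As
$|W_\alpha|\leq M^2r_\alpha$, we get
\[
 \mathbb P(B_\alpha)\leq 2^{M^2r_\alpha}(M/N)^{r_\alpha/(4M)} .
\]
Put $x_\alpha=(4M)^{-r_\alpha}$. By \eqref{third}, the product in the
local lemma is at least $\exp(-M^2r_\alpha)$. So the local lemma applies
for a suitable $N$ depending only on $M$. We fix this $N$, and a choice
of $\kappa$ for which no $B_\alpha$ occurs.

\emph{Step 2: the weights.} We choose the labels in order of time. Put
$s_\alpha=Nl_\alpha$ and $s'_\alpha=N(l_\alpha+Mr_\alpha)$. The times in
$W_\alpha$ lie in $[s_\alpha,s'_\alpha)$, and the other elements on
which $A_\alpha$ depends have time less than $s_\alpha$. Suppose the
labels at times less than $s$ have been chosen. Let $p_\alpha(s)$ be the
probability of $A_\alpha$ when the remaining labels are uniform and
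independent. Let $z_\alpha(s)$ be the number of crowded elements of
$W_\alpha$ of time at least $s$. With $K=4(8M+3)$, put
\[
 w_\alpha(s)=p_\alpha(s)\,b^{z_\alpha(s)}K^{s'_\alpha-s}.
\]
Whatever labels have been chosen,
$p_\alpha(s_\alpha)\leq b^{-r_\alpha/M}$ by (iii). Hence
\begin{equation}\label{initial}
 w_\alpha(s_\alpha)\leq\bigl(b^{-1/(2M)}K^{NM}\bigr)^{r_\alpha}
 \leq(4M)^{-r_\alpha},
\end{equation}
provided $b\geq b_0$ for a suitable $b_0$ depending only on $M$. We
shall maintain the inequalities
\begin{equation}\label{invariant}
 \sum_{\alpha:\,v\in W_\alpha,\ s_\alpha\leq s}w_\alpha(s)
 \leq2^{\nu(v)-s},\quad\text{for all $v$ with $\nu(v)\geq s$.}
\end{equation}
They hold trivially when $s$ is less than all the times and all the
$s_\alpha$.

\emph{Step 3: choosing the labels at time $s$.} Assume
\eqref{invariant}, and let $U$ be the set of elements of time $s$. In
this step $\alpha$ ranges over the indices with $s_\alpha\leq s$. If
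$W_\alpha\cap U$ is empty, then $p_\alpha$ and $z_\alpha$ do not change.
If it has $j\geq2$ elements, then $p_\alpha$ grows by a factor at most
$b^j$, while $z_\alpha$ drops by $j$. In both cases
$w_\alpha(s+1)\leq w_\alpha(s)/K$, for any choice of labels. If
$W_\alpha\cap U=\{u\}$ and $u$ receives the letter $i$, then
\[
 w_\alpha(s+1)=w_\alpha(s)R_\alpha(i)/K,
\]
where $R_\alpha$ is a non-negative function on the alphabet with mean
$1$. For $u\in U$ and a letter $i$, define a vector indexed by the $v$
with $\nu(v)\geq s$ by
\[
 \zeta_{u,i}(v)=2^{s-\nu(v)}
 \sum_{\alpha:\,v\in W_\alpha,\ W_\alpha\cap U=\{u\}}
 w_\alpha(s)R_\alpha(i).
\]
By \eqref{invariant}, the mean over $i$ of $\sum_u\zeta_{u,i}(v)$ is at
most $1$. Each $W_\alpha$ has at most $M$ elements of each time, so by
\eqref{invariant} applied to $u$, the mean over $i$ of
$\|\zeta_{u,i}\|_1$ is at most $2M$. Thus for each $u$ at least half of
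the letters satisfy $\|\zeta_{u,i}\|_1\leq4M$. The mean $\bar\zeta_u$ of
$\zeta_{u,i}$ over these letters is at most twice the mean over all
letters, so that $\sum_u\bar\zeta_u(v)\leq2$. Lemma~\ref{rounding} now
gives letters $i(u)$ with $\sum_u\zeta_{u,i(u)}(v)\leq2+8M$ for all $v$.
With these labels,
\begin{equation}\label{quarter}
 \sum_{\alpha:\,v\in W_\alpha,\ s_\alpha\leq s}w_\alpha(s+1)
 \leq\frac{3+8M}{K}\,2^{\nu(v)-s}=\frac14\,2^{\nu(v)-s}
\end{equation}
whenever $\nu(v)\geq s$. By \eqref{third} and \eqref{initial}, the
indices with $s_\alpha=s+1$ add at most $1/3$ to this sum. So
\eqref{invariant} holds at time $s+1$.

Finally, fix $\alpha$ and let $v\in W_\alpha$ have the largest time, say
$s$. Then $p_\alpha(s+1)\leq w_\alpha(s+1)\leq1/4$ by \eqref{quarter}.
But $p_\alpha(s+1)$ is $0$ or $1$, since all the labels on which
$A_\alpha$ depends have been chosen. Hence the labelling is not in
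$A_\alpha$.
\end{proof}

\section{Embeddings coming from systems of trees}

In this section $\Gamma$ is any finitely generated group. Given maps
$\tau_c:\Gamma\to T_c$ to disjoint trees $T_0,\dots,T_k$, we write
\[
 t(x,y)=\sum_{c=0}^k d\bigl(\tau_c(x),\tau_c(y)\bigr).
\]
When $x$ and $y$ are understood we abbreviate $t=t(x,y)$ and $r=d(x,y)$.

\begin{definition}\label{system}
Such maps form a \emph{tree system} if each vertex $v$ of each tree has
a \emph{level} $\lambda(v)\in\Z$ and a \emph{position}
$\bar v\in\Gamma$, the roots having level $0$ and position $e$, and if
there is an integer $\Lambda\geq4(k+1)$ such that for all $x$, $y$ and
$c$:
\begin{ilist}
\item $t(x,y)\leq\Lambda\,d(x,y)$;
\item the level is non-negative and non-decreasing on the path to
$\tau_c(x)$, takes each value at most twice there, and every vertex $v$
of this path satisfies
\begin{equation}\label{position}
 d(\bar v,x)\leq2\bigl(|x|-\lambda(v)\bigr)+\Lambda;
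\end{equation}
\item one of the two branches of $\tau_c(x)$ and $\tau_c(y)$, say
$v_1,\dots,v_m$, satisfies
\[
 \lambda(v_i)\geq\min\{|x|,|y|\}-\Lambda(t+1),\quad
 \text{for all $i>\Lambda$.}
\]
\end{ilist}
\end{definition}

Note that \eqref{position} also holds for the roots, and that it implies
$\lambda(v)\leq|x|+\Lambda/2$. All three conditions survive an increase
of $\Lambda$.

Fix a tree system. Let $\V$ be the set of non-root vertices of all the
trees, and let $\V(x)$ be the union of the paths to the $\tau_c(x)$. Put
\[
 \omega(x)=\bigl(|x|,|\tau_0(x)|,\dots,|\tau_k(x)|\bigr)\in\R^{k+2}.
\]
A pair $\{x,y\}$ is \emph{balanced} if
$\|\omega(x)-\omega(y)\|_\infty<t/\Lambda$. For a balanced pair there is
a $c$ with $d(\tau_c(x),\tau_c(y))\geq4t/\Lambda$, and then both
branches in $T_c$ have length at least $t/\Lambda$. For each balanced
pair we fix such a $c$, and a branch $v_1,\dots,v_m$ in $T_c$ as in
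(iii). We name the two points so that this branch ends at $\tau_c(x)$.
Thus
\[
 m\geq t/\Lambda,\qquad v_1,\dots,v_m\in\V(x)\setminus\V(y).
\]

Given $\eps>0$, call a pair \emph{critical} if it is balanced,
$t\geq8\Lambda^2$ and $t\geq\eps r$. For a critical pair put
\[
 D_{x,y}=\{v_i:\Lambda<i\leq m/2\}.
\]
Since $m\geq8\Lambda$, we have $|D_{x,y}|\geq m/4\geq\eps r/(4\Lambda)$.

Our alphabet will be the set of the $2^\beta$ positive words of length
$\beta$ in the two generators of $\F$. For a labelling $\chi$ of $\V$,
let $\chi_c(x)\in\F$ be the product of the labels along the path to
$\tau_c(x)$. Then
\begin{equation}\label{words}
 d\bigl(\chi_c(x),\chi_c(y)\bigr)\leq\beta\,
 d\bigl(\tau_c(x),\tau_c(y)\bigr),\qquad|\chi_c(x)|=\beta|\tau_c(x)|.
\end{equation}
Suppose that $\{x,y\}$ is critical, with chosen tree $T_c$, and that
$\chi\neq\chi'$ agree outside $D_{x,y}$. Then $\chi_c(x)$ and
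$\chi'_c(x)$ are positive words of equal length which differ before
their last $m/2$ labels. Therefore
\begin{equation}\label{differ}
 d\bigl(\chi_c(x),\chi'_c(x)\bigr)\geq m .
\end{equation}
The remaining words of $x$, and all the words of $y$, are the same for
$\chi$ and $\chi'$.

\begin{proposition}\label{label}
For every $\eps>0$ there is a $\beta$ with the following property.
Suppose that for each critical pair we are given a set $A_{x,y}$ of
labellings, depending only on the labels of $\V(x)\cup\V(y)$, such that
two members of $A_{x,y}$ which agree outside $D_{x,y}$ are equal. Then
some labelling belongs to none of the $A_{x,y}$.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{avoid}. For $\alpha=\{x,y\}$ take $r_\alpha=r$,
$D_\alpha=D_{x,y}$,
\[
 l_\alpha=\min\{|x|,|y|\}-\Lambda(t+1),\quad
 W_\alpha=\{v\in\V(x)\cup\V(y):\lambda(v)\geq l_\alpha\}.
\]
Then $D_\alpha\subset W_\alpha$ by Definition~\ref{system}(iii). Since
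$t\leq\Lambda r$, both $|x|-l_\alpha$ and $|y|-l_\alpha$ are at most
$3\Lambda^2r$. So the levels in $W_\alpha$ are less than
$l_\alpha+4\Lambda^2r$, and each occurs at most $4(k+1)$ times. If
$v\in W_\alpha$, then by \eqref{position} both $x$ and $y$ lie within
$8\Lambda^2r$ of $\bar v$. For given $v$ and $r$, the number of such
pairs is at most exponential in $r$. Hence the hypotheses of the theorem
hold with an $M$ depending only on $\Lambda$, $\eps$ and the number of
generators of $\Gamma$.
\end{proof}

The proof of the next theorem is in the spirit of the use of the local
lemma for nonrepetitive colourings \cite{AGHR}.

\begin{theorem}\label{binary}
Let $F:\Gamma\to Y$ be a Lipschitz map to a metric space. Suppose there
is a constant $C$ such that
\[
 d(x,y)\leq C\bigl(d_Y(F(x),F(y))+t(x,y)+1\bigr),\quad
 \text{for all $x,y\in\Gamma$.}
\]
Then $\Gamma$ embeds quasi-isometrically in $Y\times\F^{k+2}$.
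\end{theorem}

\begin{proof}
Take $\eps=1/(2C)$. For a critical pair, with chosen tree $T_c$, let
$A_{x,y}$ be the set of $\chi$ with $d(\chi_c(x),\chi_c(y))<m/2$. By
\eqref{differ}, Proposition~\ref{label} applies; let $\chi$ avoid all
these sets. Let $g$ be a generator of $\F$. The map
\[
 x\mapsto\bigl(F(x),g^{|x|},\chi_0(x),\dots,\chi_k(x)\bigr)
\]
is Lipschitz by \eqref{words}. If $t<\eps r$, then
$r\leq2C(d_Y(F(x),F(y))+1)$. Suppose that $t\geq\eps r$. If
$t<8\Lambda^2$ then $r$ is bounded. If the pair is not balanced, then by
\eqref{words} some $\F$-coordinate separates it by at least $t/\Lambda$.
In the remaining case the pair is critical, and $\chi_c$ separates it by
at least $m/2\geq t/(2\Lambda)$.
\end{proof}

Trees do not embed bi-Lipschitzly in Hilbert space. The next lemma shows
that Hilbert space can nevertheless recover $t$, up to constants, on all
pairs which are not critical. The stack in its proof is adapted from
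`Alice's diary' \cite{DSch,BDS}.

\begin{lemma}\label{stack}
Let $\eps=1/(20\Lambda)$. There is a Lipschitz map
$\sigma:\Gamma\to\ell^2$ such that
$t(x,y)\leq\Lambda\|\sigma(x)-\sigma(y)\|+8\Lambda^2$ for every pair
which is not critical.
\end{lemma}

\begin{proof}
For a vertex $v$ on one of our paths, with parent $v'$, let
$w(v)=\lambda(v)-\lambda(v')\geq0$. Walk along the path to $\tau_c(x)$,
starting with an empty stack. On reaching a vertex $v$, put $w(v)$
tokens marked $v$ on top of the stack. Then remove the top $12\Lambda^2$
tokens, or all of them if there are fewer. Let $\sigma_c(x)(v)$ be the
number of tokens marked $v$ removed during the whole walk. Extending a
path by one vertex changes this vector by at most $12\Lambda^2$ in
$\ell^1$-norm, so $\sigma_c:\Gamma\to\ell^2(T_c)$ is Lipschitz. Put
$\sigma=(\omega,\sigma_0,\dots,\sigma_k)$.

The required inequality is clear if the pair is not balanced, or if
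$t<8\Lambda^2$. So let the pair be balanced, with $t\geq8\Lambda^2$ and
$r>20\Lambda t$. Let $v_1,\dots,v_m$ be the chosen branch in $T_c$ and
$v_0$ the branch point. Applying \eqref{position} to $v_0$, for both $x$
and $y$, we get
\[
 \lambda(v_0)\leq\tfrac12(|x|+|y|)-r/4+\Lambda/2 .
\]
Since $\bigl||x|-|y|\bigr|\leq t$, Definition~\ref{system}(iii) now
gives
\begin{align*}
 \lambda(v_{\Lambda+1})-\lambda(v_0)
 &\geq r/4-t/2-\Lambda(t+1)-\Lambda/2\geq(\Lambda+1)t,\\
 \lambda(v_m)-\lambda(v_{\Lambda+1})
 &\leq t+\Lambda(t+1)+\Lambda/2\leq4\Lambda t .
\end{align*}
By the first inequality there is an $i\leq\Lambda+1$ with
$w(v_i)\geq t$; take the largest. By the second,
$\sum_{j>i}w(v_j)\leq5\Lambda t$.

We claim that $\sigma_c(x)(v_i)\geq t$. This is clear if all the tokens
marked $v_i$ are removed. If one of them is never removed, then at each
of $v_i,\dots,v_m$ exactly $12\Lambda^2$ tokens are removed, all marked
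by vertices $v_j$ with $j\geq i$. As $m-i+1\geq m/2\geq t/(2\Lambda)$,
at least $6\Lambda t$ tokens are removed in this way, and at least
$\Lambda t$ of them are marked $v_i$. This proves the claim. Since
$\sigma_c(y)(v_i)=0$, we conclude that $\|\sigma(x)-\sigma(y)\|\geq t$.
\end{proof}

\begin{theorem}\label{banach}
Let $E$ be a Banach space in which $\F$ embeds with compression $\rho$.
Let $F:\Gamma\to E$ be a Lipschitz map, and suppose there is a constant
$C\geq1$ such that for all $x,y\in\Gamma$
\begin{equation}\label{hypothesis}
 C^{-1}\rho\bigl(C^{-1}d(x,y)\bigr)\leq\|F(x)-F(y)\|+C\bigl(t(x,y)+1\bigr).
\end{equation}
Then $\Gamma$ embeds in $E$ with compression $\rho$.
\end{theorem}

\begin{proof}
Let $\varphi:\F\to E$ be a $1$-Lipschitz map with
$\|\varphi(g)-\varphi(g')\|\geq\rho_0(d(g,g'))$, where
$\rho_0(s)=C_0^{-1}\rho(C_0^{-1}s)-C_0$. Take $\eps=1/(20\Lambda)$, and
$\beta$ as in Proposition~\ref{label}. For a labelling $\chi$ define the
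Lipschitz map
\[
 \Phi_\chi(x)=F(x)+\sum_{c=0}^k\varphi\bigl(\chi_c(x)\bigr)\in E .
\]
For a critical pair, let $A_{x,y}$ be the set of $\chi$ such that
\[
 \|\Phi_\chi(x)-\Phi_\chi(y)\|<\rho_0(m)/2 .
\]
Suppose that $\chi\neq\chi'$ agree outside $D_{x,y}$. Then
$\Phi_\chi(y)=\Phi_{\chi'}(y)$, while $\Phi_\chi(x)$ and
$\Phi_{\chi'}(x)$ differ in just one summand. By \eqref{differ} they are
at distance at least $\rho_0(m)$. So $\chi$ and $\chi'$ cannot both lie
in $A_{x,y}$. Proposition~\ref{label} therefore provides a labelling for
which $\Phi=\Phi_\chi$ satisfies
\[
 \|\Phi(x)-\Phi(y)\|\geq\tfrac12\rho_0(m)\geq
 \tfrac12\rho_0\bigl(r/(20\Lambda^2)\bigr)
\]
for all critical pairs. For every pair, \eqref{words} gives
\[
 \|F(x)-F(y)\|\leq\|\Phi(x)-\Phi(y)\|+\beta t .
\]
If the pair is not critical, then by \eqref{hypothesis} and
Lemma~\ref{stack}
\[
 C^{-1}\rho(C^{-1}r)\leq\|\Phi(x)-\Phi(y)\|+
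 (\beta+C)\bigl(\Lambda\|\sigma(x)-\sigma(y)\|+8\Lambda^2\bigr)+C.
\]
Hence $(\Phi,\sigma)$ embeds $\Gamma$ in $E\oplus\ell^2$ with
compression $\rho$. We conclude by Propositions~\ref{free}(a) and
\ref{absorb}.
\end{proof}

\section{Relatively hyperbolic groups}

From now on $\Gamma$ is finitely generated and hyperbolic relative to
$H_1,\dots,H_n$, with $n\geq1$; for a hyperbolic group take $H_1=\{e\}$.
The $H_i$ are finitely generated and undistorted \cite{Osin,DS}, so we
may equip them with the restriction of the word metric $d$ of $\Gamma$.

Let $\cP$ be the disjoint union of the sets $\Gamma/H_i$. For $P\in\cP$
let $\pi_P(x)$ be a point of $P$ nearest to $x$, and put
$d_P(x,y)=d(\pi_P(x),\pi_P(y))$. The \emph{relative Cayley graph} is
obtained from the Cayley graph by joining any two points of a common
coset $P$ by an edge. Its metric is $\hat d\leq d$, and its geodesics
are called \emph{relative geodesics}. A relative geodesic has at most
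one edge in each coset. Let $I(x,y)$ be the set of all vertices of all
relative geodesics from $x$ to $y$, and for $a\in\Gamma$ put
$D_a(x,y)=d(a,I(x,y))$. Distances refer to $d$ unless we say otherwise.

\begin{proposition}[Sisto, Osin, Hruska]\label{facts}
There is an integer $\theta\geq1$ such that, for all $x,y,z\in\Gamma$
and $P,Q\in\cP$:
\begin{alist}
\item if $P\neq Q$ then $\pi_P(Q)$ has diameter at most $\theta$;
\item if $d_P(x,y)\geq\theta$ then every relative geodesic from $x$ to
$y$ meets $P$, and
\[
 d(x,y)\geq d(x,P)+d_P(x,y)+d(y,P)-\theta;
\]
\item if a relative geodesic from $x$ to $y$ meets $P$, its first and
last vertices in $P$ are within $\theta$ of $\pi_P(x)$ and $\pi_P(y)$,
respectively;
\item $I(x,y)$ lies in the $\theta$-neighborhood of $I(x,z)\cup I(z,y)$;
\item $d(x,v)+d(v,y)\leq d(x,y)+\theta$ for all $v\in I(x,y)$.
\end{alist}
\end{proposition}

\begin{proof}
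For (a), (b) and (c) see \cite[Lemmas~1.13, 1.15 and Section~2]{Sisto}.
Part (d) is \cite[Theorem~3.26]{Osin}. Part (e) holds because the
vertices of a relative geodesic are uniformly close to any geodesic of
the Cayley graph with the same endpoints \cite[Lemma~8.8]{Hruska}.
\end{proof}

Parts (b), (d) and (e) imply, respectively,
\begin{gather}
 d_P(x,y)\leq d(x,y)+\theta,\label{lip}\\
 D_a(x,y)\geq\min\{D_a(x,z),D_a(z,y)\}-\theta,\label{thin}\\
 d(x,a)+d(a,y)\leq d(x,y)+2D_a(x,y)+\theta.\label{between}
\end{gather}

All our trees come from the following lemma. It is a form of the
familiar procedure for making a sequence of covers nested (compare
\cite{LS,BDS}).

\begin{lemma}\label{nest}
Let $J$ be a set of natural numbers, and for $j\in J$ let
$W_j^0\subset W_j^1\subset W_j^2\subset W_j^3$ be subsets of $\Gamma$.
Suppose that each point lies in finitely many $W_j^1$, and that
\begin{equation}\label{nesting}
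 W_j^3\cap W_i^s\neq\emptyset\ \Longrightarrow\ W_j^3\subset W_i^{s+1},
 \quad\text{for $i<j$ and $s=0,1,2$.}
\end{equation}
Then there are a tree $T$, whose non-root vertices belong to $J$, and a
map $\tau:\Gamma\to T$ such that the path $C(x)$ to $\tau(x)$ is
increasing and
\begin{ilist}
\item $\{j:x\in W_j^0\}\subset C(x)\subset\{j:x\in W_j^1\}$;
\item if $j\in C(x)$ and $y\in W_j^2$, then all the elements of $C(x)$
less than $j$ belong to $C(y)$.
\end{ilist}
\end{lemma}

\begin{proof}
Call a finite non-empty set $L\subset J$ \emph{connected} if the
intersection graph of the sets $W_j^2$, $j\in L$, is connected. Let
$U_L$ be the union of these sets. We claim that $U_L\subset W_i^3$ when
$L$ is connected and $i=\min L$. Indeed, let $L'$ be a component of
$L\setminus\{i\}$ and $j=\min L'$. By induction on the cardinality,
$U_{L'}\subset W_j^3$. As $U_{L'}$ meets $W_i^2$, \eqref{nesting} gives
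$W_j^3\subset W_i^3$.

Let $V_i$ be the union of $W_i^0$ and of all the $U_L$ which meet
$W_i^0$, with $L$ connected and $\min L>i$. By the claim and
\eqref{nesting}, $V_i\subset W_i^1$. By construction, if $j>i$ and
$W_j^2$ meets $V_i$, then $W_j^2\subset V_i$. So the sets
$C(x)=\{j:x\in V_j\}$ satisfy (i) and (ii). By (ii), if
$j\in C(x)\cap C(y)$ then $C(x)$ and $C(y)$ have the same elements below
$j$. Hence these sets are paths in a tree: the parent of $j$ is its
predecessor in any $C(x)$ containing it, or the root if it has none.
\end{proof}

We first use the lemma to record the points near which a relative
geodesic from $e$ to $x$ passes. Colour $\Gamma$ with finitely many
colours $1,\dots,k$, so that distinct points of the same colour are more
than $30\theta$ apart. Enumerate $\Gamma$ so that $|a|$ is
non-decreasing, and put
\[
 W_a^s=\{x:D_a(e,x)\leq2s\theta\}.
\]

\begin{lemma}\label{points}
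Lemma~\ref{nest} applies to the points of each colour $c$. The resulting
maps $\tau_c:\Gamma\to T_c$ have the following properties.
\begin{ilist}
\item If $d(x,y)=1$ then $d(\tau_c(x),\tau_c(y))\leq2$.
\item $|a|$ increases strictly along the path to $\tau_c(x)$, and every
$a$ on this path satisfies $d(a,x)\leq|x|-|a|+5\theta$.
\item If $a$ lies on one of the branches of $\tau_c(x)$ and $\tau_c(y)$,
and is not its first vertex, then $D_a(x,y)\leq3\theta$.
\item $\hat d(x,y)\leq\sum_{c=1}^kd(\tau_c(x),\tau_c(y))+8\theta$.
\end{ilist}
\end{lemma}

\begin{proof}
Let $a$ precede $a'$ and have the same colour. We claim that
\begin{equation}\label{far}
 D_a(a',z)>8\theta,\quad\text{for all $z\in W_{a'}^3$.}
\end{equation}
By \eqref{between}, $|a'|+d(a',z)\leq|z|+13\theta$. So for
$v\in I(a',z)$, Proposition~\ref{facts}(e) gives
\[
 |v|\geq|z|-d(v,z)\geq|a'|+d(a',v)-14\theta .
\]
Since $|v|\leq|a'|+d(a,v)$, it follows that
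$2d(a,v)\geq d(a,a')-14\theta>16\theta$, as claimed. If
$z,z'\in W_{a'}^3$ then $D_a(z,z')>7\theta$ by \eqref{far} and
\eqref{thin}. If moreover $z\in W_a^s$ with $s\leq2$, then \eqref{thin}
gives $D_a(e,z')\leq D_a(e,z)+\theta$. This proves \eqref{nesting}. If
$x\in W_a^1$ then $d(a,x)\leq|x|-|a|+5\theta$ by \eqref{between}. This
gives the finiteness hypothesis, and the second half of (ii).

If $a$ precedes $a'$ on the path to $\tau_c(x)$, then
$D_a(e,a')\leq3\theta$ by \eqref{far} and \eqref{thin}. By
\eqref{between}, $|a'|\geq|a|+d(a,a')-7\theta>|a|$, which completes (ii).

For (i), note that $I(x,y)=\{x,y\}$. If $x\in W_a^1$, then
Proposition~\ref{facts}(d) gives $D_a(e,y)\leq3\theta+1$, so that
$y\in W_a^2$. By Lemma~\ref{nest}(ii), each branch has at most one
vertex.

For (iii), suppose $a$ is on the branch of $x$. Then $y\notin W_a^2$ by
Lemma~\ref{nest}(ii). Thus $D_a(e,y)>4\theta$ and $D_a(e,x)\leq2\theta$,
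and \eqref{thin} gives $D_a(x,y)\leq3\theta$.

For (iv), let $C_*(x)$ be the union of the paths to
$\tau_1(x),\dots,\tau_k(x)$. It contains $I(e,x)$ and lies in the
$2\theta$-neighborhood of $I(e,x)$. Choose $a\in C_*(x)\cap C_*(y)$ with
$\mu=\hat d(e,a)$ maximal. The vertices of a relative geodesic from $e$
to $x$ which come after the $\mu$-th step lie in
$C_*(x)\setminus C_*(y)$. As $a$ is within $2\theta$ of $I(e,x)$,
\[
 \hat d(a,x)\leq\hat d(e,x)-\mu+4\theta\leq|C_*(x)\setminus C_*(y)|+4\theta .
\]
Add the same inequality with $x$ and $y$ interchanged.
\end{proof}

We next record the cosets in which a relative geodesic from $e$ to $x$
travels far. For $P\in\cP$ put $o_P=\pi_P(e)$, $|P|=|o_P|$ and
$\eta_P(x)=d_P(e,x)$. Enumerate $\cP$ so that $|P|$ is non-decreasing.
The following is a form of the Behrstock inequality.

\begin{lemma}\label{behrstock}
If $P$ precedes $Q$ and $\eta_Q(x)>3\theta$, then
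$d_P(x,o_Q)\leq2\theta$.
\end{lemma}

\begin{proof}
We use parts (a) and (b) of Proposition~\ref{facts}. By (a) it suffices
to show that $d_P(x,\pi_Q(x))\leq\theta$. If this fails, then (b) gives
$d(x,Q)>d(x,P)$. Then $d_Q(x,\pi_P(x))<\theta$, since otherwise (b)
would give $d(x,P)\geq d(x,Q)$. By (a), $d_Q(x,o_P)<2\theta$, so
$d_Q(e,o_P)>\theta$. Now (b) gives $|P|>|Q|$, a contradiction.
\end{proof}

Put $W_P^s=\{x:\eta_P(x)\geq(20-4s)\theta\}$. If $P$ precedes $Q$, then
$\pi_P(W_Q^3)$ has diameter at most $4\theta$ by Lemma~\ref{behrstock},
so \eqref{nesting} holds. Also $x\in W_P^1$ implies $|P|\leq|x|$. Thus
Lemma~\ref{nest} attaches to each $x$ a path $P_1,\dots,P_m$ in a tree
of cosets, which we call the \emph{chain} of $x$. A coset $P$ in the
chain has $\eta_P(x)\geq16\theta$, and any other coset has
$\eta_P(x)<20\theta$. Define the \emph{syllables} of $x$ by
\[
 h_p=o_{P_p}^{-1}\,\pi_{P_p}(o_{P_{p+1}})\quad(p<m),\qquad
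 h_m=o_{P_m}^{-1}\,\pi_{P_m}(x).
\]
If $P_p$ is a coset of $H_i$ then $h_p\in H_i$. By
Lemma~\ref{behrstock},
\begin{equation}\label{syllable}
 d\bigl(o_{P_p}h_p,\pi_{P_p}(x)\bigr)\leq2\theta,\qquad
 \bigl||h_p|-\eta_{P_p}(x)\bigr|\leq2\theta,\qquad|h_p|\geq14\theta .
\end{equation}

We now replace each coset by a ray, as in the `distance tree' of
\cite{Hume}. The non-root vertices of $T_0$ are the pairs $(P,q)$, where
$P$ occurs in some chain and $q\geq1$ is an integer. The parent of
$(P,q+1)$ is $(P,q)$. The parent of $(Q,1)$ is $(P,\eta_P(o_Q))$ if $P$
is the parent of $Q$ in the tree of cosets, and is the root if $Q$ is
the first term of a chain. Put $\tau_0(x)=(P_m,|h_m|)$, or let
$\tau_0(x)$ be the root if the chain is empty. The path to $\tau_0(x)$
consists of the $(P_p,q)$ with $1\leq q\leq|h_p|$.

\begin{proposition}\label{geometry}
The maps $\tau_0,\dots,\tau_k$ form a tree system, whose constant
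$\Lambda$ can be chosen with the following property. Let $G$ be a group
with a left-invariant metric $d_G$, and let $f_i:H_i\to G$ be
$1$-Lipschitz maps with $f_i(e)=e$. Then there is a Lipschitz map
$F:\Gamma\to G$ such that for all $x,y\in\Gamma$ there are $i$ and
$h,h'\in H_i$ with
\begin{gather}
 d(x,y)\leq d(h,h')+\Lambda\bigl(t(x,y)+1\bigr),\label{central}\\
 d_G\bigl(f_i(h),f_i(h')\bigr)\leq d_G\bigl(F(x),F(y)\bigr)+t(x,y).
 \label{image}
\end{gather}
\end{proposition}

\begin{proof}
Let $x$ and $y$ have chains $(P_p)$ and $(P'_p)$, and syllables $(h_p)$
and $(h'_p)$. The chains share exactly their first $j$ terms, for some
$j\geq0$, and $h_p=h'_p$ for $p<j$. If $j\geq1$ put $P=P_j$, $h=h_j$ and
$h'=h'_j$. By \eqref{syllable},
\begin{equation}\label{hh}
 |d(h,h')-d_P(x,y)|\leq4\theta .
\end{equation}
If $j=0$ put $h=h'=e$ and leave $P$ undefined. In both cases
$d(h,h')\leq r+5\theta$ by \eqref{lip}, and
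\begin{equation}\label{t0}
 d\bigl(\tau_0(x),\tau_0(y)\bigr)=\bigl||h|-|h'|\bigr|
 +\sum_{p>j}|h_p|+\sum_{p>j}|h'_p| .
\end{equation}

\emph{Condition \textup{(i)} of Definition~\ref{system}.} Suppose
$d(x,y)=1$. By \eqref{lip}, $|\eta_Q(x)-\eta_Q(y)|\leq2\theta$ for all
$Q$, so $y\in W_Q^2$ for every $Q$ in the chain of $x$. By
Lemma~\ref{nest}(ii), at most one coset is in the chain of $x$ and not
in that of $y$. Its syllable has length at most $24\theta$. By symmetry,
\eqref{t0} is at most $54\theta$. Together with Lemma~\ref{points}(i),
this proves the condition.

\emph{Condition \textup{(ii)}.} A non-root vertex $a$ of $T_c$,
$c\geq1$, is given position $a$ and level $|a|$. Here the condition
follows from Lemma~\ref{points}(ii). A vertex $v=(Q,q)$ of $T_0$ is
given position $o_Q$ and level $|Q|+\lfloor q/2\rfloor$. By
Proposition~\ref{facts}(b) and \eqref{syllable},
\[
 |P_{p+1}|\geq|P_p|+|h_p|-\theta>|P_p|+|h_p|/2 .
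\]
So the level is non-decreasing on the path to $\tau_0(x)$, and takes
each value at most twice. If $v=(Q,q)$ is on this path, then
$q\leq\eta_Q(x)+2\theta$ and $|x|\geq|Q|+\eta_Q(x)+d(x,Q)-\theta$. Hence
\[
 d(o_Q,x)\leq\eta_Q(x)+d(x,Q)\leq2\bigl(|x|-\lambda(v)\bigr)+4\theta .
\]

\emph{Proof of \eqref{central}.} Let $\gamma$ be a relative geodesic
from $x$ to $y$. By Lemma~\ref{points}(iv) it has at most $t+8\theta$
edges. We measure their lengths in the metric $d$. An edge of length
greater than $1$ lies in a coset $Q$, and its length is at most
$d_Q(x,y)+2\theta$ by Proposition~\ref{facts}(c). Distinct edges lie in
distinct cosets. For $Q\neq P$ there are three cases.
\begin{alist}
\item $Q$ is in neither chain. Then $d_Q(x,y)<40\theta$.
\item $Q$ is in both chains. Then it precedes $P$, and
$d_Q(x,y)\leq4\theta$ by Lemma~\ref{behrstock}.
\item $Q$ is in one chain only, say $Q=P_p$ with $p>j$. Then
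$d_Q(x,y)\leq\eta_Q(x)+\eta_Q(y)\leq|h_p|+22\theta$.
\end{alist}
By \eqref{t0}, the edges of $\gamma$ which do not lie in $P$ have total
length at most
\[
 42\theta(t+8\theta)+t\leq\Lambda_0(t+1),\qquad\Lambda_0=336\theta^2 .
\]
There is at most one other edge, and by \eqref{hh} its length is at most
$d(h,h')+6\theta$. This proves \eqref{central}. It also shows that every
vertex of $\gamma$ is within $\Lambda_0(t+1)$ of $x$ or of $y$, so that
\begin{equation}\label{high}
 |v|\geq\min\{|x|,|y|\}-\Lambda_0(t+1),\quad\text{for all $v\in I(x,y)$.}
\end{equation}

\emph{Condition \textup{(iii)}.} For $c\geq1$ this follows from
Lemma~\ref{points}(iii) and \eqref{high}. For $c=0$ we may assume that
$|h|\leq|h'|$. The branch of $x$ then consists of the vertices $(P_p,q)$
with $p>j$ and $q\leq|h_p|$. Let $Q=P_p$ with $p>j$, so that
$\eta_Q(y)<20\theta$. If $d_Q(x,y)\geq\theta$, then by parts (b) and (c)
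of Proposition~\ref{facts} some point of $I(x,y)$ is within $\theta$ of
$\pi_Q(y)$, and hence within $21\theta$ of $o_Q$. By \eqref{high}, all
the vertices $(Q,q)$ then have level at least
\[
 \min\{|x|,|y|\}-\Lambda_0(t+1)-21\theta .
\]
If $p\geq j+2$ then $y\notin W_Q^2$ by Lemma~\ref{nest}(ii), so that
indeed $d_Q(x,y)\geq16\theta-12\theta\geq\theta$. If $p=j+1$ and
$d_Q(x,y)<\theta$, then $|h_p|\leq23\theta$. So at most the first
$23\theta$ vertices of the branch are exceptions, and the condition
holds when $\Lambda$ is large enough.

\emph{The map $F$.} Write $f(h_p)=f_i(h_p)$ when $P_p$ is a coset of
$H_i$, and define
\[
 F(x)=f(h_1)f(h_2)\cdots f(h_m)\in G .
\]
Then $F(x)=gf(h)u$ and $F(y)=gf(h')u'$ with the same $g$, where
$d_G(e,u)+d_G(e,u')\leq t$ by \eqref{t0}. By left invariance,
\[
 \bigl|d_G(F(x),F(y))-d_G(f(h),f(h'))\bigr|\leq t .
\]
This gives \eqref{image}. It also gives
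$d_G(F(x),F(y))\leq r+5\theta+\Lambda r$, so $F$ is Lipschitz.
\end{proof}

\begin{theorem}\label{structure}
Let $\Gamma$ be a finitely generated group which is hyperbolic relative
to $H_1,\dots,H_n$. There is an $N$ such that, whenever each $H_i$
embeds quasi-isometrically in a finitely generated group $G$, the group
$\Gamma$ embeds quasi-isometrically in $G\times\F^N$. In particular,
$\Gamma$ embeds quasi-isometrically in
$H_1\times\dots\times H_n\times\F^N$, and it embeds quasi-isometrically
in a finite product of binary trees if and only if each $H_i$ does.
\end{theorem}

\begin{proof}
After translating the embeddings $f_i:H_i\to G$ and rescaling the metric
of $G$, we may apply Proposition~\ref{geometry}. By \eqref{central} and
\eqref{image}, the map $F$ satisfies the hypothesis of
Theorem~\ref{binary}, and we take $N=k+2$. For the last assertion take
$G$ to be a power of $\F$. Each of $\F$ and the binary tree embeds
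quasi-isometrically in the other, and the $H_i$ are undistorted in
$\Gamma$.
\end{proof}

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely generated group which is hyperbolic relative
to $H_1,\dots,H_n$, and let $E$ be a Banach space. If $\F$ and each
$H_i$ embed in $E$ with compression $\rho$, then so does $\Gamma$. If
$\Gamma$ is non-elementary the converse holds.
\end{theorem}

\begin{proof}
Choose $1$-Lipschitz maps $f_i:H_i\to E$ and $\varphi:\F\to E$, sending
$e$ to $0$ and satisfying \eqref{eq:comp} with a common constant $C$.
The existence of $\varphi$ shows that $C^{-1}\rho(C^{-1}r)\leq r+C$ for
all integers $r\geq0$. Apply Proposition~\ref{geometry} to the additive
group of $E$. If $d(h,h')\geq r/2$, then by \eqref{image}
\[
 C^{-1}\rho\bigl(r/(2C)\bigr)\leq\|F(x)-F(y)\|+t+C .
\]
Otherwise $r\leq2\Lambda(t+1)$ by \eqref{central}, so that
$C^{-1}\rho(C^{-1}r)\leq2\Lambda(t+1)+C$. Thus $F$ satisfies
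\eqref{hypothesis} with a larger constant, and Theorem~\ref{banach}
applies.

For the converse, the $H_i$ are undistorted in $\Gamma$. A
non-elementary $\Gamma$ acts on its relative Cayley graph, which is
hyperbolic, with two independent loxodromic elements (see \cite{Osin2}).
Large powers of them generate an undistorted copy of $\F$.
\end{proof}

\begin{corollary}\label{final}
Let $\Gamma$ be as in the theorem, and let $E$ be an infinite
dimensional Banach space.
\begin{alist}
\item $\Gamma$ is uniformly embeddable in $E$ if and only if each $H_i$
is.
\item If $\rho$ satisfies \eqref{tessera}, then $\Gamma$ embeds in $E$
with compression $\rho$ if and only if each $H_i$ does. In particular,
$\alpha_E(\Gamma)=\min_i\alpha_E(H_i)$.
\item If $\Gamma$ is non-elementary, it has a bi-Lipschitz embedding in
$E$ if and only if each $H_i$ has one and $E$ is not superreflexive.
\end{alist}
\end{corollary}

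\begin{proof}
In (a) and (b) necessity is clear. Sufficiency in (b) follows from
Theorem~\ref{main} and Proposition~\ref{free}(b). For (a), apply (b) to
the minimum of $\sqrt s$ and the compression functions of the $H_i$. For
(c), use Theorem~\ref{main} with $\rho(s)=s$, together with
Propositions~\ref{free}(c) and \ref{absorb}.
\end{proof}

\begin{remark}
Theorem~\ref{main} has no equivariant analogue. An infinite hyperbolic
group with Property (T) has no proper affine isometric action on Hilbert
space, although $\F$ has one.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGHR} N.~Alon, J.~Grytczuk, M.~Ha{\l}uszczak and O.~Riordan,
\emph{Nonrepetitive colorings of graphs}, Random Structures Algorithms
\textbf{21} (2002), 336--346.

\bibitem{AS} N.~Alon and J.~H. Spencer, \emph{The probabilistic method},
4th ed., Wiley, 2016.

\bibitem{Baudier} F.~Baudier, \emph{Metrical characterization of
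super-reflexivity and linear type of Banach spaces}, Arch. Math.
\textbf{89} (2007), 419--429.

\bibitem{BF} J.~Beck and T.~Fiala, \emph{``Integer-making'' theorems},
Discrete Appl. Math. \textbf{3} (1981), 1--8.

\bibitem{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara,
\emph{Constructing group actions on quasi-trees and applications to
mapping class groups}, Publ. Math. IH\'ES \textbf{122} (2015), 1--64.

\bibitem{Bourgain} J.~Bourgain, \emph{The metrical interpretation of
superreflexivity in Banach spaces}, Israel J. Math. \textbf{56} (1986),
222--230.

\bibitem{BDS} S.~Buyalo, A.~Dranishnikov and V.~Schroeder,
\emph{Embedding of hyperbolic groups into products of binary trees},
Invent. Math. \textbf{169} (2007), 153--192.

\bibitem{DG} M.~Dadarlat and E.~Guentner, \emph{Uniform embeddability of
relatively hyperbolic groups}, J. Reine Angew. Math. \textbf{612}
(2007), 1--15.

\bibitem{DSch} A.~Dranishnikov and V.~Schroeder, \emph{Embedding of
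hyperbolic Coxeter groups into products of binary trees and aperiodic
tilings}, arXiv:math/0504566.

\bibitem{Dreesen} D.~Dreesen, \emph{Hilbert space compression for free
products and HNN-extensions}, J. Funct. Anal. \textbf{261} (2011),
3585--3611.

\bibitem{DS} C.~Dru\c{t}u and M.~Sapir, \emph{Tree-graded spaces and
asymptotic cones of groups}, Topology \textbf{44} (2005), 959--1058.

\bibitem{Dvo} A.~Dvoretzky, \emph{Some results on convex bodies and
Banach spaces}, Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960),
1961, 123--160.

\bibitem{ES} P.~Erd\H{o}s and J.~L. Selfridge, \emph{On a combinatorial
game}, J. Combin. Theory Ser. A \textbf{14} (1973), 298--301.

\bibitem{Figiel} T.~Figiel, \emph{An example of infinite dimensional
reflexive Banach space non-isomorphic to its Cartesian square}, Studia
Math. \textbf{42} (1972), 295--306.

\bibitem{Gromov} M.~Gromov, \emph{Asymptotic invariants of infinite
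groups}, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press,
1993.

\bibitem{GK} E.~Guentner and J.~Kaminker, \emph{Exactness and uniform
embeddability of discrete groups}, J. London Math. Soc. \textbf{70}
(2004), 703--718.

\bibitem{Hruska} G.~C. Hruska, \emph{Relative hyperbolicity and relative
quasiconvexity for countable groups}, Algebr. Geom. Topol. \textbf{10}
(2010), 1807--1856.

\bibitem{Hume} D.~Hume, \emph{Direct embeddings of relatively hyperbolic
groups with optimal $\ell^p$ compression exponent}, J. Reine Angew.
Math. \textbf{703} (2015), 147--172.

\bibitem{Hume2} D.~Hume, \emph{Embedding mapping class groups into a
finite product of trees}, Groups Geom. Dyn. \textbf{11} (2017),
613--647.

\bibitem{Karp} R.~M. Karp, F.~T. Leighton, R.~L. Rivest, C.~D. Thompson,
U.~V. Vazirani and V.~V. Vazirani, \emph{Global wire routing in
two-dimensional arrays}, Algorithmica \textbf{2} (1987), 113--129.

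\bibitem{KY} G.~Kasparov and G.~Yu, \emph{The coarse geometric Novikov
conjecture and uniform convexity}, Adv. Math. \textbf{206} (2006),
1--56.

\bibitem{LS} U.~Lang and T.~Schlichenmaier, \emph{Nagata dimension,
quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res.
Not. (2005), 3625--3655.

\bibitem{MS} J.~M. Mackay and A.~Sisto, \emph{Embedding relatively
hyperbolic groups in products of trees}, Algebr. Geom. Topol.
\textbf{13} (2013), 2261--2282.

\bibitem{Miller} J.~S. Miller, \emph{Two notes on subshifts}, Proc.
Amer. Math. Soc. \textbf{140} (2012), 1617--1622.

\bibitem{Nairne} P.~S. Nairne, \emph{Embedding relatively hyperbolic
groups into products of binary trees}, arXiv:2412.16029.

\bibitem{Osin} D.~Osin, \emph{Relatively hyperbolic groups: intrinsic
geometry, algebraic properties, and algorithmic problems}, Mem. Amer.
Math. Soc. \textbf{179} (2006), no.~843.

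\bibitem{Osin2} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans.
Amer. Math. Soc. \textbf{368} (2016), 851--888.

\bibitem{Ost1} M.~I. Ostrovskii, \emph{Embeddability of locally finite
metric spaces into Banach spaces is finitely determined}, Proc. Amer.
Math. Soc. \textbf{140} (2012), 2721--2730.

\bibitem{Ost2} M.~I. Ostrovskii, \emph{Metric characterizations of
superreflexivity in terms of word hyperbolic groups and finite graphs},
Anal. Geom. Metr. Spaces \textbf{2} (2014), 154--168.

\bibitem{Pegden} W.~Pegden, \emph{Highly nonrepetitive sequences:
winning strategies from the local lemma}, Random Structures Algorithms
\textbf{38} (2011), 140--161.

\bibitem{Ren} Q.~Ren, \emph{Coarse embedding into uniformly convex
Banach space}, arXiv:1105.3263.

\bibitem{Sisto} A.~Sisto, \emph{Projections and relative hyperbolicity},
Enseign. Math. \textbf{59} (2013), 165--181.

\bibitem{Tessera} R.~Tessera, \emph{Asymptotic isoperimetry on groups
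and uniform embeddings into Banach spaces}, Comment. Math. Helv.
\textbf{86} (2011), 499--535.

\bibitem{Yu} G.~Yu, \emph{The coarse Baum--Connes conjecture for spaces
which admit a uniform embedding into Hilbert space}, Invent. Math.
\textbf{139} (2000), 201--240.

\end{thebibliography}

\end{document}
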